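# Probabilistic and Branching Bisimilarities from Classical Open Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open maps derive bisimilarity from a category of paths, but they have so far failed to describe probabilistic bisimilarity. No suitable paths were found for labelled Markov processes. Dubut and Wißmann proved that none exist among discrete generative systems, and weakened the lifting property in response. We show that the original lifting property of Joyal, Nielsen and Winskel suffices once paths can be subdivided. With paths built on a saturated probability space, the open maps between Borel processes are exactly the zigzag morphisms, and spans of open maps give exactly probabilistic bisimilarity. This holds for continuous state spaces and with countable nondeterminism. We also prove that no choice of paths works inside the category of Borel labelled Markov processes. With profinite paths, the same idea captures branching bisimilarity, and coalgebraic bisimilarity for every countable finitary functor that weakly preserves pullbacks.

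## 1 Introduction

Joyal, Nielsen and Winskel [16] obtain bisimilarity from a description of executions. One fixes a category of systems and a category of paths. A morphism is *open* if extensions of runs lift along it, and two systems are bisimilar if a span of open maps connects them. This one definition accounts for strong bisimilarity of transition systems and for a history-preserving bisimilarity of event structures.

Coalgebra also describes bisimilarity by spans, and it handles probabilities easily. Wißmann et al. [21] construct path categories for a class of nondeterministic coalgebras, and leave the probabilistic case open. That case has a long history. Cheng and Nielsen [4] use paths with infinitesimal weights, but the resulting equivalence sees only the underlying transition system [8]. Desharnais, Edalat and Panangaden modelled the zigzag morphisms of labelled Markov processes on open maps, and report that they could not obtain an actual open map characterization ([5, p. 188]; see [9, Sect. 3.2]).

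Dubut and Wißmann [9] proved that no path category works among discrete generative systems. They then introduced *generalized* open maps, for which a path may be split before it is lifted. These capture discrete weighted bisimilarity. They also capture branching bisimilarity, which had been treated through concrete categories and presheaves [2,3]. The price is a second category of path morphisms and a new general theory.

The obstruction in [9] is that a transition of a path ends in a single state, and a single state cannot be sent to several places. We remove it by using paths in which every splitting is already available. The classical definition of open map then applies unchanged. Our contributions are:

1. a proof that no path category captures zigzags or bisimilarity inside the category of Borel labelled Markov processes (Section 3.2);
2. our main result, a path category in the larger category of measurable processes that captures both, for all Borel processes with countable nondeterminism (Section 4);
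3. a path category for every countable finitary set functor that weakly preserves pullbacks (Section 5);
4. a path category for branching bisimilarity (Section 6).

The subdividable objects that we use come from other fields. Saturated probability spaces are due to Hoover and Keisler [13], and Keisler and Sun [18] show that they are needed for several theorems that fail on the unit interval. Simpson [20] organizes random variables into sheaves. Our profinite paths are projective Fraïssé limits in the sense of Irwin and Solecki [14]. What is new here is their use as paths, and the resulting characterizations. Proofs are in the appendix.

## 2 Paths, Runs and Open Maps

Let $J\colon\mathbb P\to\mathbb M$ be a functor from a category of paths to a category of systems. A *run* of $w\in\mathbb P$ in $X$ is a morphism $Jw\to X$.

**Definition 2.1 ([16]).** A morphism $f\colon X\to Y$ is *open* if, for all $e\colon v\to w$ in $\mathbb P$ and all runs $x\colon Jv\to X$ and $y\colon Jw\to Y$ with $f\cdot x=y\cdot Je$, there is a run $x'\colon Jw\to X$ with $x'\cdot Je=x$ and $f\cdot x'=y$. Two systems are *$J$-bisimilar* if there is a span of open maps between them.

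In each of our constructions, $\mathbb P$ is a prefix-closed set of finite sequences under the prefix order, and $J\varepsilon$ is an initial object. It is then enough to check openness for extensions by one letter.

**Definition 2.2 ([16]).** A *path bisimulation* between $X$ and $Y$ is a set $\mathcal R$ of pairs $(x,y)$ of runs of a common path, one in each system, such that:

- the pair of empty runs is in $\mathcal R$;
- if $(x,y)\in\mathcal R$ and $x'$ extends $x$ by one letter, then $(x',y')\in\mathcal R$ for some extension $y'$ of $y$, and symmetrically.

The following is immediate from the lifting property.

**Lemma 2.3 ([16]).** *If $X\xleftarrow{f}Z\xrightarrow{g}Y$ is a span of open maps, then the pairs $(f\cdot z,g\cdot z)$, for $z$ a run in $Z$, form a path bisimulation.*

## 3 Probabilistic Bisimilarity and Open Maps

Fix a nonempty countable set $A$ of labels. We write $\lambda$ for Lebesgue measure on $[0,1]$, $|\mu|$ for the total mass of a measure, $f_*\mu$ for its image under $f$, and $\mathcal GX$ for the space of sub-probability measures on $X$.

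### 3.1 The Category of Markov Processes

**Definition 3.1.** A *process* is a measurable space $X$ with an initial state $x_0$ and measurable maps $\kappa_{a,i}\colon X\to\mathcal GX$, for $a\in A$ and $i\in\mathbb N$. The measures $\kappa_{a,i}(x)$ are the *$a$-transitions* of $x$. The process is

- *Borel* if $X$ is a standard Borel space;
- a *labelled Markov process* (LMP) if $\kappa_{a,i}=\kappa_a$ does not depend on $i$;
- *generative* if it is an LMP and $\sum_a|\kappa_a(x)|\le1$ for all $x$;
- a *probabilistic automaton* if every transition has mass $0$ or $1$.

The zero measure stands for the absence of a transition.

Open maps say nothing about unreachable states, which are usually discarded. On a continuous space we discard null sets instead. For $c=(a_1,i_1)\dots(a_n,i_n)$, let $\pi_c=\delta_{x_0}\kappa_{a_1,i_1}\cdots\kappa_{a_n,i_n}$ be the measure reached along $c$. A measurable set is *negligible* if it is null for every $\pi_c$. *Almost all* means outside a negligible set.

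**Definition 3.2.** A *morphism* $f\colon X\to Y$ is a measurable map that preserves the initial state and satisfies, for almost all $x$ and all $a$:

- for each $a$-transition $\mu$ of $x$, there is an $a$-transition $\nu$ of $f(x)$ with $f_*\mu\le\nu$.

Morphisms that agree at almost all states are identified. A morphism is a *zigzag* if moreover, for almost all $x$ and all $a$:

- for each $a$-transition $\nu$ of $f(x)$, there is an $a$-transition $\mu$ of $x$ with $\nu\le f_*\mu$.

Two Borel processes are *bisimilar* if there is a span of zigzags between them with a Borel apex.

**Lemma 3.3.**

1. *If $N$ is negligible, then so is the set of states having a transition $\mu$ with $\mu(N)>0$.*
2. *The preimage of a negligible set under a morphism is negligible.*

So composition is well defined, and we obtain a category $\mathsf{Mark}$. Its initial object $0$ has one state and only zero transitions.

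The reachable discrete generative systems of [9], with lax homomorphisms, form a full subcategory of $\mathsf{Mark}$. Between LMPs, a zigzag is a morphism with $f_*\kappa_a(x)=\kappa_a(f(x))$ for almost all $x$. This is the condition of [5], read modulo negligible sets. A process on an analytic space is isomorphic to a Borel one, by restriction to a $\sigma$-compact set with negligible complement.

Our main tool is a parametrized form of conditional sampling.

**Lemma 3.4.** *Let $f\colon X\to Y$ be a Borel map of nonempty standard Borel spaces. There is a Borel map $S_f\colon\mathcal GX\times Y\times[0,1]\to X$ such that, for every $\mu$:*

1. *$S_f(\mu,\cdot,\cdot)$ maps $f_*\mu\otimes\lambda$ to $\mu$;*
2. *$f(S_f(\mu,y,u))=y$ for $(f_*\mu\otimes\lambda)$-almost all $(y,u)$.*

When $Y$ is a point we write $S(\mu,u)$, so that $|\mu|\cdot S(\mu,\cdot)_*\lambda=\mu$.

Definition 3.2 gives the expected equivalences. Consider the formulas $\varphi::=\top\mid\varphi\wedge\varphi\mid\langle a\rangle_q\varphi$, with $q$ rational. A state $x$ of an LMP satisfies $\langle a\rangle_q\varphi$ if $\kappa_a(x)([\![\varphi]\!])>q$. By [5], two states of analytic LMPs are probabilistically bisimilar if and only if they satisfy the same formulas.

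**Proposition 3.5.**

1. *Two Borel LMPs are bisimilar if and only if their initial states satisfy the same formulas. The apex can then be taken to be an LMP, and generative if the two LMPs are.*
2. *Two countable probabilistic automata are bisimilar if and only if they are strongly bisimilar in the sense of Segala and Lynch [19]. That is, some relation containing the initial pair matches transitions in both directions by couplings supported in the relation.*

The coupling used for the first item is that of Edalat [10] and Doberkat [7].

### 3.2 Impossibility Result for Borel Paths

Continuous paths avoid the counterexample of [9], since they need not have atoms. They are still not enough.

**Theorem 3.6.** *Let $\mathbb M$ be the full subcategory of $\mathsf{Mark}$ on the Borel LMPs, or on the Borel generative processes. There is no functor $J\colon\mathbb P\to\mathbb M$ whose open maps are the zigzags. There is also none for which $J$-bisimilarity is bisimilarity.*

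*Proof (Sketch).* As in [9], some path $Q$ must have a nonzero initial transition $\nu$. We build a system in which the behaviour of each successor determines which state of $Q$ it is. Its product with $[0,1]$ is bisimilar to it. A run of $Q$ lifted to this product lives on the graph of a function, and a graph is null for $\nu\otimes\lambda$. ∎

The difficulty is that a run can use up all the randomness of its path. We therefore need paths with more randomness than any Borel process can use.

## 4 Open Maps for Markov Processes

### 4.1 Paths over a Saturated Space

Let $\Omega=[0,1]^{\omega_1}$, with the product $\sigma$-algebra and the product $\Lambda$ of Lebesgue measures. We write $\omega(\alpha)$ for the coordinate $\alpha<\omega_1$ of $\omega\in\Omega$. Every set in a product $\sigma$-algebra depends on countably many coordinates. Hence:

> Every measurable map from $\Omega^n$ to a standard Borel space depends on only countably many coordinates $\alpha$ of its arguments.

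**Definition 4.1.** A *path* is a sequence $w=(a_1,m_1)\dots(a_n,m_n)$ with $a_k\in A$ and $m_k\colon\Omega^{k-1}\to[0,1]$ measurable. The process $Jw$ has state space $\Omega^0+\Omega^1+\dots+\Omega^n$, and its initial state is the empty tuple. For $k<n$, a state $\omega\in\Omega^k$ has the $a_{k+1}$-transition
$$m_{k+1}(\omega)\cdot(\delta_\omega\otimes\Lambda),$$
a measure on $\Omega^{k+1}$. All other transitions are zero. The functor $J$ sends prefixes to inclusions.

Every $Jw$ is generative. If $\Omega$ is replaced by a point, these are essentially the weighted words of [9].

A run of $w$ in $X$ is a sequence of random variables $x_k\colon\Omega^k\to X$, starting at the initial state. For $\omega\in\Omega^k$ put
$$x[\omega]=m_{k+1}(\omega)\cdot x_{k+1}(\omega,\cdot)_*\Lambda .$$
The run condition says that $x[\omega]$ is below some $a_{k+1}$-transition of $x_k(\omega)$, for almost all $\omega$.

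**Example 4.2.** The counterexample of [9] merges $n$ successors of weight $1/n$ into one successor of weight $1$. The constant run of the path $(a,1)$ now lifts: send $\omega$ to the $k$-th successor when $\omega(0)\in[\frac{k-1}n,\frac kn)$.

Next, consider the projection from a uniform choice in $[0,1]^2$ to a uniform choice in $[0,1]$. The run $\omega\mapsto\omega(0)$ lifts to $\omega\mapsto(\omega(0),\omega(1))$. With $[0,1]$ in place of $\Omega$, the identity run would have no lift.

### 4.2 Equivalence between Open Maps and Zigzags

**Theorem 4.3.** *A morphism between Borel processes is open if and only if it is a zigzag.*

To lift a run, we sample conditionally on the given random variable, using a coordinate of $\Omega$ that it does not use.

The apex of a span of open maps may be any object of $\mathsf{Mark}$, and Theorem 4.3 does not apply to such spans. We handle them by building a Borel apex out of countably many runs.

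**Theorem 4.4.** *For Borel processes $X$ and $Y$, the following are equivalent:*

1. *$X$ and $Y$ are $J$-bisimilar;*
2. *there is a path bisimulation between $X$ and $Y$;*
3. *$X$ and $Y$ are bisimilar.*

Path bisimulations compose, so these conditions define an equivalence relation. Since all paths are generative, Proposition 3.5 gives the characterization sought in [5].

**Corollary 4.5.** *In the full subcategory of $\mathsf{Mark}$ on all LMPs, or on all generative processes, two objects with analytic state spaces are $J$-bisimilar if and only if they are probabilistically bisimilar.*

The proofs of Theorems 4.3 and 4.4 do not use the bound on masses. With finite kernels and weights in $[0,\infty)$, they also cover systems weighted by nonnegative reals.

## 5 Open Maps for Coalgebras

Let $F\colon\mathsf{Set}\to\mathsf{Set}$ be finitary and weakly preserve pullbacks. Assume that $F$ is *countable*, meaning that $FS$ is countable for finite $S$. Examples are finite powersets, lists, bags and rational distributions. Further examples are weights in a countable positive refinable monoid [12], and composites of such functors.

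### 5.1 Topological Systems and Divisible Clouds

For a topological space $X$, let $\widehat FX$ be the set of families $t=(t_h)$ indexed by the continuous maps $h\colon X\to D$ into discrete spaces, with $t_h\in FD$ and $t_{k\cdot h}=Fk(t_h)$. A continuous map $g$ acts by $\widehat Fg(t)_h=t_{h\cdot g}$. For discrete $X$ we have $\widehat FX\cong FX$.

**Definition 5.1.** A *system* is a space $X$ with an initial state and a function $c\colon X\to\widehat FX+\{\bot\}$. A *morphism* $f\colon(X,c)\to(Y,d)$ is a continuous map that preserves the initial state and satisfies $d(f(x))=\widehat Ff(c(x))$ whenever $c(x)\ne\bot$. It is *proper* if also $d(f(x))=\bot$ whenever $c(x)=\bot$.

Discrete systems are the pointed $(F+1)$-coalgebras, and proper morphisms between them are the coalgebra homomorphisms. Those that never take the value $\bot$ are the pointed $F$-coalgebras.

A *shape* is a pair $(S,t)$, with $S$ finite and $t\in FS$, such that $t$ does not come from a proper subset of $S$. A *map of shapes* $g\colon(S',t')\to(S,t)$ is a function with $Fg(t')=t$. Every such map is surjective.

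A *cloud* is a sequence $T_0\leftarrow T_1\leftarrow\cdots$ of maps of shapes $T_i=(S_i,t_i)$. We identify it with the compact space $K=\lim S_i$, which has surjective projections $p_i$. Every continuous map $h$ from $K$ to a discrete space has the form $h_i\cdot p_i$ for large $i$. Setting $t^K_h=Fh_i(t_i)$ defines an element $t^K\in\widehat FK$.

**Definition 5.2.** A cloud is *divisible* if, for every map of shapes $g\colon T\to T_i$, some connecting map $T_j\to T_i$ factors through $g$ by a map of shapes.

**Lemma 5.3.**

1. *Every shape is the first term of a divisible cloud.*
2. *Let $K$ be divisible, $f\colon X\to Y$ a map of discrete spaces and $u\in FX$. Every continuous $h\colon K\to Y$ with $t^K_h=Ff(u)$ has a continuous lift $h'\colon K\to X$ with $f\cdot h'=h$ and $t^K_{h'}=u$.*

Divisible clouds take the place of the precise maps of [21], which need not exist for such $F$. For monoid weights, they correspond to the V-measures of Dobbertin [6].

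### 5.2 Equivalence between Open Maps and Homomorphisms

A *path* is a sequence $w=(U_1,K_1)\dots(U_n,K_n)$, where each $K_k$ is a divisible cloud. Its levels are a point $L_0$ and the spaces $L_k=U_k\times K_k$, where $U_k$ is required to be a clopen subset of $L_{k-1}$.

The system $Jw$ is $L_0+\dots+L_n$, with initial state the point of $L_0$. For $\omega\in U_k$, the value $c(\omega)$ is the image of $t^{K_k}$ under $\omega'\mapsto(\omega,\omega')$. Elsewhere $c$ is $\bot$. Prefixes are again sent to inclusions. A system is *reachable* if every state lies in the image of a run.

**Theorem 5.4.** *Let $X$ and $Y$ be discrete systems. Every proper morphism $X\to Y$ is open, and the converse holds if $X$ is reachable. Moreover, $X$ and $Y$ are $J$-bisimilar if and only if there is a span of coalgebra homomorphisms between them.*

## 6 Open Maps for Systems with Internal Moves

Let $\tau\in A$ be the internal label. Write $p\overset a\rightsquigarrow p'$ if $p\xrightarrow ap'$, or if $a=\tau$ and $p=p'$.

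**Definition 6.1.** A *topological LTS* is a labelled transition system with an initial state and a topology on its states. Its morphisms are the continuous maps that preserve the initial state and each relation $\overset a\rightsquigarrow$.

The discrete objects form the category $\mathsf{WLTS}$ of [9].

A *semi-branching bisimulation* is a relation $R$ with the following property and its symmetric counterpart. If $p\mathrel Rq$ and $p\xrightarrow ap'$, then $q\,(\xrightarrow\tau)^*\,q_1\overset a\rightsquigarrow q'$ with $p\mathrel Rq_1$ and $p'\mathrel Rq'$. Van Glabbeek and Weijland [11] show that the largest such relation is branching bisimilarity $\approx$. They also show that it is stuttering: for $\approx$, all states between $q$ and $q_1$ are related to $p$.

Here it is time that must be subdivided. Let $C=\{0,1\}^{\mathbb N}$ be the Cantor space with the lexicographic order and the transitions
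$$u0111\ldots\xrightarrow{\ \tau\ }u1000\ldots\qquad\text{for all finite words }u.$$
This is the projective Fraïssé limit of finite chains [1]. Paths are words over $A$, and
$$J(a_1\dots a_n)=C_1+\dots+C_n+\{\mathrm{end}\},$$
where each $C_k$ is a copy of $C$. The initial state is the first point in this order. There is an $a_k$-transition from $\max C_k$ to $\min C_{k+1}$, or to $\mathrm{end}$ when $k=n$. For a proper prefix of length $k$, the functor $J$ is the identity on $C_1,\dots,C_k$ and sends $\mathrm{end}$ to $\min C_{k+1}$.

Call a morphism $f$ of discrete systems *branching* if, whenever $f(p)\overset a\rightsquigarrow q'$, there is a chain
$$p=p_1\overset\tau\rightsquigarrow\cdots\overset\tau\rightsquigarrow p_r\overset a\rightsquigarrow p'$$
with $f(p_i)=f(p)$ for all $i$ and $f(p')=q'$.

**Theorem 6.2.** *Let $X$ and $Y$ be discrete. Every branching morphism $X\to Y$ is open, and the converse holds if all states of $X$ are reachable. Moreover, $X$ and $Y$ are $J$-bisimilar if and only if they are branching bisimilar.*

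Table 1 collects the three situations.

| Systems | Paths built from | Open maps | $J$-bisimilarity |
|---|---|---|---|
| Borel processes | $[0,1]^{\omega_1}$ | zigzags | probabilistic (Theorem 4.4) |
| $F$-coalgebras | divisible clouds | homomorphisms | coalgebraic (Theorem 5.4) |
| LTSs with $\tau$ | the Cantor chain | branching morphisms | branching (Theorem 6.2) |

**Table 1.** Bisimilarities described by classical open maps.

## 7 Conclusions and Future Work

Probabilistic bisimilarity, including that of continuous-state processes, is an instance of classical open map bisimilarity. The same holds for branching bisimilarity and for a large class of coalgebraic bisimilarities. The impossibility theorems, in [9] and here, apply when the paths must be chosen among the systems under study.

Dubut and Wißmann ask whether their two categories can be combined into a single path category, and how their open maps relate to those of Joyal and Moerdijk [15]. For the bisimilarities treated here, a single prefix order suffices. The functor $X\mapsto\mathbb M(J-,X)$ then takes values in a presheaf topos. A morphism is open exactly when its image has weak pullbacks as naturality squares, that is, lies in the canonical class of open maps of that topos.

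Our results have limits. Markov morphisms are taken modulo negligible sets, nondeterminism is countable, and Section 5 assumes a countable functor. We treat probability and internal moves separately, and we do not reduce every generalized open map situation to a classical one. Combining the paths of Sections 4 and 6, and extending Section 4 to continuous time, remain open.

## A Proofs of Section 3

### Proof of Lemma 3.3

(1) For all $c$, $a$ and $i$, we have $\int\kappa_{a,i}(x)(N)\,d\pi_c(x)=\pi_{c(a,i)}(N)=0$. There are countably many pairs $(a,i)$.

(2) We show by induction on the length of $c$ that $\pi_c(f^{-1}N)=0$ for every negligible $N\subseteq Y$. For empty $c$, this holds because $N$ does not contain the initial state.

Let $E$ be a negligible set outside which the morphism condition holds. Let $N'$ be the set of states of $Y$ with a transition that gives $N$ positive mass; it is negligible by (1). If $\kappa_{a,i}(x)(f^{-1}N)>0$, then $x\in E\cup f^{-1}N'$. This set is $\pi_c$-null by induction, so $\pi_{c(a,i)}(f^{-1}N)=0$. ∎

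### Proof of Lemma 3.4

Identify $X$ and $Y$ with Borel subsets of $[0,1]$. Let $I_n(y)$ be the cell of the $n$-th dyadic partition that contains $y$. For rational $q\in[0,1]$, put
$$G(\mu,y,q)=\limsup_n\frac{\mu\big([0,q]\cap f^{-1}I_n(y)\big)}{\mu\big(f^{-1}I_n(y)\big)},$$
with $0/0=0$. This is Borel in $(\mu,y)$. Let $S_f(\mu,y,u)$ be $\inf\{q\mid G(\mu,y,q)\ge u\}$ if this infimum exists and lies in $X$, and a fixed point of $X$ otherwise. Then $S_f$ is Borel.

Fix $\mu\neq0$ and a regular conditional distribution $(\rho_y)$ of $\mu$ given $f$ (see [17]). Thus $\mu=\int\rho_y\,d(f_*\mu)(y)$, and $\rho_y$ is carried by $f^{-1}(y)$ for $f_*\mu$-almost all $y$.

By martingale convergence, for $f_*\mu$-almost all $y$ we have $G(\mu,y,q)=\rho_y([0,q])$ for all rational $q$. For such $y$, the map $S_f(\mu,y,\cdot)$ agrees $\lambda$-almost everywhere with the quantile function of $\rho_y$, so it sends $\lambda$ to $\rho_y$. Both claims follow. For $\mu=0$ they are trivial. ∎

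### Proof of Proposition 3.5

(1) Let $X\xleftarrow fZ\xrightarrow gY$ be a span of zigzags. For almost all $z$ and each $a$, there is an $a$-transition $\rho$ of $z$ with $f_*\rho=\kappa_a(f(z))$. Since $g_*\rho\le\kappa_a(g(z))$, we get $|\kappa_a(f(z))|\le|\kappa_a(g(z))|$. By symmetry these masses are equal, so $g_*\rho=\kappa_a(g(z))$.

Induction on $\varphi$, using Lemma 3.3(1), now shows that $f^{-1}[\![\varphi]\!]$ and $g^{-1}[\![\varphi]\!]$ differ by a negligible set. The initial state lies in no negligible set, so the initial states of $X$ and $Y$ satisfy the same formulas.

Conversely, let $\Phi$ be the countable set of formulas. Let $t_X\colon X\to2^\Phi$ and $t_Y\colon Y\to2^\Phi$ be the Borel maps sending a state to its theory. The set $Z=\{(x,y)\mid t_X(x)=t_Y(y)\}$ is Borel and contains the initial pair.

Let $(x,y)\in Z$. The measures $(t_X)_*\kappa_a(x)$ and $(t_Y)_*\kappa_a(y)$ agree on each set $\{T\mid\varphi_1,\dots,\varphi_r\in T\}$, because its mass is determined by the formulas $\langle a\rangle_q(\top\wedge\varphi_1\wedge\dots\wedge\varphi_r)$. These sets form a generating $\pi$-system containing the whole space, so the two measures are equal.

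Define $\kappa_a(x,y)$ as the image of $\kappa_a(x)\otimes\lambda$ under
$$(x',u)\mapsto\big(x',\,S_{t_Y}(\kappa_a(y),t_X(x'),u)\big).$$
This is measurable in $(x,y)$. By Lemma 3.4 it is carried by $Z$ and has marginals $\kappa_a(x)$ and $\kappa_a(y)$. So $Z$ is a Borel LMP, generative if $X$ is, and both projections are zigzags.

(2) A strong bisimulation, equipped with the couplings that witness it, is the apex of a span of zigzags.

Conversely, given a span $(f,g)$, let $R$ be the set of pairs whose preimage under $(f,g)$ is not negligible. It contains the initial pair. By countability, the preimage $N$ of the complement of $R$ is negligible.

For $(p,q)\in R$, choose $z$ in its preimage such that all conditions on $f$ and $g$ hold at $z$ and all transitions of $z$ vanish on $N$. A nonzero $a$-transition $\mu$ of $p$ has mass $1$, so $\mu=f_*\rho$ for an $a$-transition $\rho$ of $z$. Then $g_*\rho$ has mass $1$ and so is an $a$-transition of $q$. The measure $(f,g)_*\rho$ couples the two and is supported in $R$. The other direction is symmetric. ∎

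### Proof of Theorem 3.6

Assume that $J$ has one of the two properties.

*Step 1: every open map is a zigzag.* In the first case this is the assumption. In the second, let $f\colon Z\to X$ be open. Identities are open, so $Z$ and $X$ are $J$-bisimilar, hence bisimilar.

For LMPs, we index the measures $\pi_u$ by words $u\in A^*$. By induction on $u$, a zigzag of LMPs maps $\pi_u$ to $\pi_u$. Proposition 3.5 therefore gives $|\pi^Z_u|=|\pi^X_u|$ for all $u$. Since $f$ is a morphism, $f_*\pi_u^Z\le\pi_u^X$, and so these measures are equal. Hence
$$\int\big(|\kappa_a(f(z))|-|\kappa_a(z)|\big)\,d\pi^Z_u(z)=|\pi^X_{ua}|-|\pi^Z_{ua}|=0 .$$
The integrand is nonnegative almost everywhere, so it vanishes almost everywhere. Thus $f_*\kappa_a(z)=\kappa_a(f(z))$ for almost all $z$.

*Step 2: a path with a nonzero transition.* Call a state *dead* if all its transitions are zero. A Borel process whose initial state is dead is an initial object.

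Let $Y$ have two states and one $a$-transition, of mass $1$, from its initial state to a dead state. The morphism $0\to Y$ is not a zigzag, so it is not open. Choose $e\colon v\to w$ and a square, with runs $Jv\to0$ and $Jw\to Y$, that has no lifting.

Since $Jv$ maps to $0$, it is initial. The process $Q=Jw$ is not initial, as otherwise a lifting would exist. Since $Q$ maps to $Y$, its initial state $q_0$ has a single nonzero transition $\nu$, labelled $a$, and $\nu$-almost all states are dead. In particular $\nu(\{q_0\})=0$.

*Step 3: two bisimilar systems.* Choose a Borel injection $\theta\colon Q\to(0,1]$. Let $X'$ have states $Q+\{\dagger\}$ and initial state $q_0$. Its only nonzero transitions are
$$\kappa_a(q_0)=\nu,\qquad\kappa_a(s)=\theta(s)\,\delta_\dagger\quad(s\in Q\setminus\{q_0\}).$$
The inclusion $r\colon Q\to X'$ is a morphism, because almost all states of $Q$ other than $q_0$ are dead.

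Let $X''=X'\times[0,1]$, with initial state $(q_0,0)$ and $\kappa_a(s,u)=\kappa_a(s)\otimes\lambda$. Both systems lie in $\mathbb M$, and the projection $X''\to X'$ is a zigzag. Under either assumption, there is therefore a span $X'\xleftarrow fZ\xrightarrow gX''$ of open maps in $\mathbb M$. By Step 1 its legs are zigzags.

*Step 4: the contradiction.* As $Jv$ is initial and $f$ is open, there is $d\colon Q\to Z$ with $f\cdot d=r$. Write $g\cdot d=h=(h_1,h_2)$. Zigzags of LMPs preserve the mass $|\kappa_a(\cdot)|$ almost everywhere. So, by Lemma 3.3, for $\nu$-almost all $s$,
$$|\kappa_a(h(s))|=|\kappa_a(d(s))|=|\kappa_a(r(s))|=\theta(s).$$
Since $h_*\nu\le\nu\otimes\lambda$, we also have $h_1(s)\in Q\setminus\{q_0\}$ for $\nu$-almost all $s$. The left-hand side is then $\theta(h_1(s))$, so $h_1(s)=s$.

Thus $h_*\nu$ is carried by the graph of $h_2$. By Fubini's theorem, this graph is null for $\nu\otimes\lambda$. Together with $h_*\nu\le\nu\otimes\lambda$, this forces $\nu=0$, a contradiction. ∎

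## B Proofs of Section 4

For a path $w$, let $\Lambda_w^k$ be the measure on $\Omega^k$ with density $\prod_{l\le k}m_l(\omega_1,\dots,\omega_{l-1})$ with respect to $\Lambda^{\otimes k}$. A set in $Jw$ is negligible exactly when it is null for every $\Lambda_w^k$. We fix representatives of runs, and choose representatives of extensions that extend them literally.

Let $x$ be a run of length $n$ in a Borel process. Its *canonical extension by $(a,i)$* adds the letter $(a,m)$ and the random variable $x_{n+1}$ given by
$$m(\omega)=|\kappa_{a,i}(x_n(\omega))|,\qquad x_{n+1}(\omega,\omega')=S\big(\kappa_{a,i}(x_n(\omega)),\omega'(0)\big).$$
By Lemma 3.4,
$$x[\omega]=\kappa_{a,i}(x_n(\omega))\quad\text{for all }\omega\in\Omega^n,\tag{1}$$
so this is a run. Extending the empty run canonically along a sequence $c$ of length $n$ gives a run of a path $w$ with $(x_n)_*\Lambda^n_w=\pi_c$. This follows from (1) by induction.

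### Proof of Theorem 4.3

The order on $\mathcal GY$ is Borel, since it can be tested on a countable generating algebra.

*Zigzags are open.* Let $f\colon X\to Y$ be a zigzag. Let $x$ be a run in $X$ of a path $w$ of length $n$, and let $y$ be a run of $w(a,m)$ in $Y$ that extends $f\cdot x$.

For almost all $\omega\in\Omega^n$, the measure $y[\omega]$ is below an $a$-transition of $f(x_n(\omega))$. By Lemma 3.3(2), the zigzag condition holds at $x_n(\omega)$ for almost all $\omega$. So for almost all $\omega$ there is an $i$ with
$$y[\omega]\le f_*\kappa_{a,i}(x_n(\omega)).$$
Call such $\omega$ *good*. Let $i(\omega)$ be the least such $i$, and $0$ if there is none. Then $\mu_\omega=\kappa_{a,i(\omega)}(x_n(\omega))$ is measurable in $\omega$.

Choose $\alpha<\omega_1$ such that $y_{n+1}(\omega,\omega')$ does not depend on $\omega'(\alpha)$. Define
$$x_{n+1}(\omega,\omega')=S_f\big(\mu_\omega,\;y_{n+1}(\omega,\omega'),\;\omega'(\alpha)\big).$$
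Fix a good $\omega$. By the choice of $\alpha$, the map $\omega'\mapsto(y_{n+1}(\omega,\omega'),\omega'(\alpha))$ sends $m(\omega)\Lambda$ to
$$y[\omega]\otimes\lambda\le f_*\mu_\omega\otimes\lambda .$$
Lemma 3.4(1) gives $x[\omega]\le\mu_\omega$, so the extended sequence is a run. Lemma 3.4(2) gives $f(x_{n+1}(\omega,\omega'))=y_{n+1}(\omega,\omega')$ for $m(\omega)\Lambda$-almost all $\omega'$. By Fubini's theorem, $f\cdot x_{n+1}=y_{n+1}$ almost everywhere. This is the required lifting.

*Open maps are zigzags.* Let $f$ be open. It suffices to show that each Borel set
$$B_{a,j}=\{p\in X\mid\kappa_{a,j}(f(p))\not\le f_*\kappa_{a,i}(p)\text{ for all }i\}$$
is negligible.

Fix $c$ of length $n$, and let $x$ be the canonical run along $c$. Let $y$ be the canonical extension of $f\cdot x$ by $(a,j)$, and let $x'$ be a lifting of $y$ that extends $x$. For almost all $\omega\in\Omega^n$ there is an $i$ with
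$$\kappa_{a,j}(f(x_n(\omega)))=y[\omega]=f_*\big(x'[\omega]\big)\le f_*\kappa_{a,i}(x_n(\omega)).$$
So $x_n(\omega)\notin B_{a,j}$ for almost all $\omega$, which means that $\pi_c(B_{a,j})=0$. ∎

### Proof of Theorem 4.4

(1) implies (2) by Lemma 2.3, and (3) implies (1) by Theorem 4.3. Let $\mathcal R$ be a path bisimulation. We construct a span of zigzags with a Borel apex.

Let $\Gamma=\{1,2\}\times A\times\mathbb N$. For each $s\in\Gamma^*$ we choose a pair $(x^s,y^s)\in\mathcal R$ of runs of a path $w^s$ of length $|s|$. We start from the empty runs, and continue as follows.

- For $\gamma=(1,a,i)$, let $x^{s\gamma}$ be the canonical extension of $x^s$ by $(a,i)$. Let $y^{s\gamma}$ be a matching extension of $y^s$ given by $\mathcal R$.
- For $\gamma=(2,a,i)$, exchange the roles of $x$ and $y$.

Write $m^{s\gamma}$ for the last weight function of $w^{s\gamma}$.

We have chosen countably many measurable maps into standard Borel spaces. Together they depend only on a countable set $I\subseteq\omega_1$ of coordinates. We regard them as maps on powers of the standard Borel space $\Omega_0=[0,1]^I$, which carries the product measure $\Lambda_0$. Put
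$$Z=\coprod_{s\in\Gamma^*}\{s\}\times\Omega_0^{|s|},$$
with the point over the empty sequence as initial state. For each $\gamma\in\Gamma$ with label $a$, give the state $(s,\omega)$ the $a$-transition
$$m^{s\gamma}(\omega)\cdot(\delta_{s\gamma}\otimes\delta_\omega\otimes\Lambda_0).$$
This is a Borel process. A Borel set is negligible in $Z$ exactly when, for every $s$, its part over $s$ has a $\Lambda^{|s|}_{w^s}$-null preimage in $\Omega^{|s|}$.

Define $f(s,\omega)=x^s_{|s|}(\omega)$ and $g(s,\omega)=y^s_{|s|}(\omega)$. The transition of $(s,\omega)$ indexed by $\gamma$ has image $x^{s\gamma}[\omega]$ under $f$, and image $y^{s\gamma}[\omega]$ under $g$.

The set of $\omega$ at which the run condition fails for $x^{s\gamma}$ or $y^{s\gamma}$ is Borel and null. So $f$ and $g$ are morphisms. For $\gamma=(1,a,i)$, equation (1) gives $x^{s\gamma}[\omega]=\kappa_{a,i}(f(s,\omega))$, so $f$ is a zigzag. The indices $(2,a,i)$ show in the same way that $g$ is a zigzag. ∎

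## C Proofs of Section 5

Since $F$ is finitary, every $u\in FX$ is the image of a shape $(S,t)$ with $S\subseteq X$: take a minimal finite subset from which $u$ comes.

### Proof of Lemma 5.3

(1) Maps of shapes $(S',t')\to(S,t)\leftarrow(S'',t'')$ can be completed to a commutative square of maps of shapes. Indeed, weak preservation of pullbacks gives an element of $F(S'\times_SS'')$ that projects to $t'$ and $t''$. Take a shape for this element.

Up to isomorphism there are countably many shapes, hence countably many maps into each shape. We build $T_0\leftarrow T_1\leftarrow\cdots$ from the given $T_0$. By dovetailing, we treat each pair $(i,\,g\colon T\to T_i)$ at some stage $j\ge i$. At that stage, complete $g$ and $T_j\to T_i$ to a square, and let $T_{j+1}$ be its apex. Then $T_{j+1}\to T_i$ factors through $g$.

(2) Write $h=h_i\cdot p_i$, so that $Fh_i(t_i)=Ff(u)$. There is an element of $F(S_i\times_YX)$ that projects to $t_i$ and $u$. Let $T=(S,t)$ be a shape for it, with projections $g\colon S\to S_i$ and $k\colon S\to X$. Then $g$ is a map of shapes, $Fk(t)=u$, and $f\cdot k=h_i\cdot g$.

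By divisibility, there is a map of shapes $l\colon T_j\to T$ such that $g\cdot l$ is the connecting map. The map $h'=k\cdot l\cdot p_j$ satisfies $f\cdot h'=h$ and $t^K_{h'}=Fk(Fl(t_j))=u$. ∎

### Proof of Theorem 5.4

A run in a discrete system $(X,c)$ is a sequence of continuous maps $x_k\colon L_k\to X$, starting at the initial state, with
$$c(x_{k-1}(\omega))=t^{K_k}_{x_k(\omega,\cdot)}\quad\text{for all }\omega\in U_k .$$
Suppose that $x_n$ has the constant value $p$ on a clopen set $U\subseteq L_n$, and that $c(p)\ne\bot$. Then the run extends at $U$. To see this, take a shape $(S_0,t_0)$ for $c(p)$ with $S_0\subseteq X$, and a divisible cloud $K$ starting from it. Add the letter $(U,K)$ and put $x_{n+1}(\omega,\omega')=p_0(\omega')$.

*Proper morphisms are open.* Let $f\colon(X,c)\to(Y,d)$ be proper. Let $x$ be a run of length $n$, and let $y$ extend $f\cdot x$ by $(U,K)$.

Since $K$ is compact, $\omega\mapsto y_{n+1}(\omega,\cdot)$ is locally constant on $U$, and so is $x_n$. Since $U$ is compact, it splits into finitely many clopen sets on which both are constant.

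Consider one such set, with values $h\colon K\to Y$ and $p\in X$. We have $d(f(p))=t^K_h\neq\bot$. As $f$ is proper, $c(p)\ne\bot$ and $Ff(c(p))=t^K_h$. Lemma 5.3(2) gives a lift $h'$ of $h$ with $t^K_{h'}=c(p)$. Setting $x_{n+1}(\omega,\cdot)=h'$ on this set, and likewise on the others, gives the lifting.

*Open maps with reachable domain are proper.* Let $p\in X$ with $d(f(p))\ne\bot$. After truncating a run, we may assume that $U=x_n^{-1}(p)$ is a nonempty subset of its last level. Extend $f\cdot x$ at $U$. A lifting of this extension shows that $c(p)\ne\bot$.

*Bisimilarity.* A span of homomorphisms is a span of open maps, by the first part. Conversely, let $X$ and $Y$ be $J$-bisimilar, and let $\mathcal R$ be the path bisimulation of Lemma 2.3. Let $R\subseteq X\times Y$ consist of all pairs $(x_n(\omega),y_n(\omega))$, where $(x,y)\in\mathcal R$ and $\omega$ is in the last level $L_n$. It contains the initial pair.

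Take $(p,q)\in R$, witnessed by $(x,y)$ and $\omega$, and suppose that $c(p)\ne\bot$. Extend $x$ at $U=x_n^{-1}(p)$ to a run $x'$, using a cloud $K$. Let $y'$ be a matching extension of $y$. The map
$$h=\big(x'_{n+1}(\omega,\cdot),\,y'_{n+1}(\omega,\cdot)\big)$$
is continuous from $K$ to the discrete space $R$. The element $t^K_h\in FR$ projects to $c(p)$ and to $d(q)$. In particular $d(q)\ne\bot$.

By symmetry, $c(p)=\bot$ if and only if $d(q)=\bot$. Assign to each $(p,q)\in R$ such an element $t^K_h$, or $\bot$ when both values are $\bot$. This makes both projections from $R$ homomorphisms. ∎

## D Proofs of Section 6

### Proof of Theorem 6.2

The cylinders of length $\ell$ cut $C$ into $2^\ell$ consecutive clopen intervals. There is a $\tau$-transition from the maximum of each to the minimum of the next, and every other transition stays inside one cylinder.

By compactness, a continuous map from $C$ to a discrete space is constant on the cylinders of some length $\ell$. It preserves $\overset\tau\rightsquigarrow$ exactly when its $2^\ell$ values form a $\overset\tau\rightsquigarrow$-chain.

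*Branching morphisms are open.* Let $x$ be a run of $v$ with $x(\mathrm{end})=p_1$, and let $y$ be a run of $va$ that extends $f\cdot x$. On the last copy of $C$ and at $\mathrm{end}$, the values of $y$ form a chain
$$f(p_1)=q_1\overset\tau\rightsquigarrow\cdots\overset\tau\rightsquigarrow q_{2^\ell}\overset a\rightsquigarrow q_{2^\ell+1}.$$
Apply the branching condition for $i=1,\dots,2^\ell$ in turn. It gives a $\overset\tau\rightsquigarrow$-chain from $p_i$ inside $f^{-1}(q_i)$, followed by a step with the required label to a state $p_{i+1}\in f^{-1}(q_{i+1})$.

By repeating states, make all these chains have $2^r$ states, for a common $r$. Place the $i$-th chain on the $2^r$ subcylinders of length $\ell+r$ of the $i$-th cylinder. Send $\mathrm{end}$ to $p_{2^\ell+1}$. This run extends $x$ and lifts $y$.

*Open maps with reachable domain are branching.* Every reachable state $p$ is $x(\mathrm{end})$ for a run $x$ that is constant on each copy of $C$. Let $f(p)\overset a\rightsquigarrow q'$. Extend $f\cdot x$ by the letter $a$, with constant value $f(p)$ on the new copy of $C$ and value $q'$ at $\mathrm{end}$. The values of a lifting form the required chain.

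*Branching bisimilar systems are $J$-bisimilar.* Let $Z=\{(p,q)\mid p\approx q\}$ be discrete, with the initial pair as initial state. Put $(p,q)\xrightarrow a(p',q')$ whenever $p\overset a\rightsquigarrow p'$ and $q\overset a\rightsquigarrow q'$. Both projections are morphisms.

Let $(p,q)\in Z$ and $p\xrightarrow ap'$. Since $\approx$ is stuttering, there is a chain $q=q_1\xrightarrow\tau\cdots\xrightarrow\tau q_r\overset a\rightsquigarrow q'$ with $p\approx q_i$ for all $i$ and $p'\approx q'$. The states $(p,q_1),\dots,(p,q_r),(p',q')$ witness the branching condition for the first projection. The case $a=\tau$, $p=p'$ is trivial, and the second projection is symmetric. So both projections are open.

*$J$-bisimilar systems are branching bisimilar.* Let $X\xleftarrow fZ\xrightarrow gY$ be a span of open maps, with $Z$ any topological LTS. Let $R$ be the set of pairs $(f(z(\mathrm{end})),g(z(\mathrm{end})))$, for $z$ a run in $Z$. The empty run gives the initial pair.

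Let $(p,q)\in R$ be witnessed by a run $z$ of $v$, and let $p\xrightarrow ap'$. Extend $f\cdot z$ by the letter $a$, with constant value $p$ on the new copy of $C$ and value $p'$ at $\mathrm{end}$. Lift this to a run $z'$ of $va$ that extends $z$.

Put $q_1=g(z'(\max C))$, for the new copy of $C$, and $q'=g(z'(\mathrm{end}))$. Since $Y$ is discrete, the run $g\cdot z'$ gives
$$q\,(\xrightarrow\tau)^*\,q_1\overset a\rightsquigarrow q'.$$
The run $z'$ witnesses $(p',q')\in R$. Changing its value at $\mathrm{end}$ to $z'(\max C)$ gives a run of $v\tau$, which witnesses $(p,q_1)\in R$.

By symmetry, $R$ is a semi-branching bisimulation. Hence $X$ and $Y$ are branching bisimilar. ∎
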